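\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ee}{\mathcal E}
\newcommand{\dd}{\mathfrak d}
\newcommand{\rd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\xn}{\Xx^{\rm near}}
\newcommand{\xf}{\Xx^{\rm far}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}
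\newcommand{\dotp}[2]{\langle #1,#2\rangle}

\title{Uniform recovery and sharp sampling rates\\ in off-the-grid compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many random measurements the BLASSO needs to recover $s$ spikes that are separated in the Fisher metric. Poon, Keriven and Peyr\'e proved that one fixed measure is recovered with probability $1-\rho$ from $O(s(H+\log s\,\log(s/\rho)))$ measurements, where $H$ is the metric entropy of the problem. We strengthen their theorem in three ways. First, $O(s(H+\log(1/\rho)))$ measurements suffice for a fixed measure. Second, a single draw of $O(s(H\log s+\log(1/\rho)))$ measurements recovers \emph{all} separated measures, and the error bound known for the largest amplitude error then holds for the sum of all of them. Both rates are optimal over the class of models considered. Third, our constants involve directional derivatives of the features in place of operator norms. For Fourier sampling and Gaussian mixture sketching in dimension $d$, this lowers the sample size from $sd^3$ to $sd$, up to logarithms. The proofs use a golfing scheme that processes one sample at a time, and an off-the-grid form of the entropic descent argument of Burstein, Iosevich and Krause.
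\end{abstract}

\section{Introduction}

Compressed sensing on a grid offers two kinds of guarantees. A non-uniform guarantee fixes the signal before the measurements are drawn. A uniform one shows that a single draw works for every sparse signal, which is what one needs when a device or a sketching operator is built once and reused. For total variation regularization over a continuous domain, the guarantees we know of with a nearly linear number of random features are non-uniform. This paper proves a uniform one, and determines the right logarithmic factors for both kinds.

\subsection{Spike recovery with the BLASSO}

\paragraph{Observation model.}
Let $\Xx$ be a bounded connected open subset of $\RR^d$, or a $d$-dimensional torus. Let $(\Omega,\Lambda)$ be a probability space, and let $\varphi_\omega:\Xx\to\CC$ be smooth features with $\EE|\varphi_\omega(x)|^2=1$ for every $x$. Given independent draws $\omega_1,\dots,\omega_m$ from $\Lambda$, we observe
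\begin{equation}\label{eq:model}
y=\Phi(\mu_0+\tilde\mu_0)+w,\qquad
\Phi\mu:=\frac1{\sqrt m}\Big(\int_\Xx\overline{\varphi_{\omega_k}}\,\rd\mu\Big)_{k=1}^m .
\end{equation}
Here $\mu_0=\sum_ja_j\delta_{x_j}$ has at most $s$ spikes with complex amplitudes, $\tilde\mu_0$ is an arbitrary complex measure, and $\norm w\le\delta$.

\paragraph{BLASSO.}
The estimator \cite{dCG} minimizes, over complex measures on $\Xx$,
\[
F_\lambda(\mu):=\tfrac12\norm{\Phi\mu-y}^2+\lambda|\mu|(\Xx).
\]
We use the geometric framework of \cite{PKP}. The kernel $K(x,x'):=\EE\,\overline{\varphi_\omega(x)}\varphi_\omega(x')$ is assumed real, and the tensor $\nabla_1\nabla_2K(x,x)$ positive definite. Its geodesic distance $\dd$ is the Fisher distance. Positive measures are compared through the partial transport cost
\[
\Tt^2(\mu,\mu'):=\inf_{\mu_1,\mu_1'}\big\{W^2(\mu_1,\mu_1')+|\mu-\mu_1|(\Xx)+|\mu'-\mu_1'|(\Xx)\big\},
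\]
where $\mu_1,\mu_1'\ge0$ have equal mass and $W^2$ is the optimal transport cost for $\dd^2$. For an estimate $\hat\mu$, we write $\hat a_j$ and $\hat A_j$ for the masses that $\hat\mu$ and $|\hat\mu|$ give to a ball of fixed radius $r$ around $x_j$.

\subsection{Previous works}

\paragraph{Off the grid.}
Cand\`es and Fernandez-Granda \cite{CFG} proved exact recovery of separated spikes from all low Fourier frequencies. Tang, Bhaskar, Shah and Recht \cite{TBSR} subsampled these frequencies, assuming random signs. Poon, Keriven and Peyr\'e \cite[Theorem 3]{PKP} removed that assumption and treated general features. For a \emph{fixed} $\Delta$-separated $\mu_0$ and $\lambda\sim\delta/\sqrt s$, they show that
\begin{equation}\label{eq:pkp-m}
m\gtrsim s\Big(C_1\log(s)\log\frac s\rho+C_2\log\frac{(sN)^d}\rho\Big)
\end{equation}
measurements give, with probability $1-\rho$,
\begin{equation}\label{eq:pkp-err}
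\Tt^2\Big(|\hat\mu|,\sum_j\hat A_j\delta_{x_j}\Big)+\max_j|\hat a_j-a_j|\le C_K\,\Ee,
\qquad \Ee:=\sqrt s\,\delta+|\tilde\mu_0|(\Xx).
\end{equation}
Here $C_K$ depends on the kernel, $C_1$ and $C_2$ also depend on the derivatives of the features, and $N$ grows with the diameter of $\Xx$. De Castro, Gribonval and Jouvin \cite{DGJ} extended this theorem to many more kernels and to near-minimizers, with a sketch size of order $s\log^2s$. For line spectra there are also methods that lift the signal to a structured low-rank matrix \cite{CC,WCXY}. These use a different decoder.

\paragraph{Compressive learning.}
Uniform guarantees for separated mixtures are known through a restricted isometry property, with $s^2d$ measurements up to logarithms \cite{GBKT,BG}. Experiments suggest that $sd$ is enough, and Belhadji and Gribonval \cite{BG} leave the correct dependence on $s$ open.

\paragraph{On a grid.}
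For a fixed vector of length $N$, about $s\log N$ Fourier samples suffice \cite{CRT}. The golfing scheme of Gross \cite{Gross} extends this to general incoherent measurements \cite{CP}. Uniform bounds were improved in a long series of works, including \cite{RV,HR,BDJR}. Recently Burstein, Iosevich and Krause \cite{BIK} reached $s\log s\,\log(N/s)$ for flat orthogonal matrices. This matches the lower bound of \cite{BLLMR} for Walsh matrices.

\subsection{Contributions}

\begin{thm}[Main result, informal]\label{thm:informal}
In the setting of \cite[Theorem 3]{PKP}, there are $L\ge1$ with $L^2\lesssim C_1+C_2$, and $H=d\log N'$ with $N'$ polynomial in $s$, $d$, the diameter and the constants of the model, such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item If $m\gtrsim L^2s\,(H+\log(1/\rho))$, then for each fixed $\Delta$-separated $\mu_0$ the bound \eqref{eq:pkp-err} holds with probability $1-\rho$, with $\norm{\hat a-a}_2$ in place of the maximum.
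\item If $m\gtrsim L^2s\,(H\log(Ls)+\log(1/\rho))$, then with probability $1-\rho$, simultaneously for all $\Delta$-separated $\mu_0$ and all $\tilde\mu_0,w$,
\[
\Tt^2(|\hat\mu|,|\mu_0|)+\sum_j|\hat a_j-a_j|\le C_K\,\Ee .
\]
\end{enumerate}
\end{thm}

Part (a) removes the term $\log(s)\log(s/\rho)$ from \eqref{eq:pkp-m}. In fixed dimension, with $\rho$ and $1/N$ polynomially small in $s$, the sample size drops from $s\log^2s$ to $s\log s$. In the same regime, part (b) gives uniform recovery at the sample size that \eqref{eq:pkp-m} requires for a single measure. Proposition \ref{prop:lower} shows that neither rate can be improved in general.

The error bound in (b) is also stronger. It compares $|\hat\mu|$ with the true measure, and it controls the sum of the amplitude errors. The latter bound was not obtained in \cite{PKP}, because the method used there would need a certificate for every sign pattern.

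Finally, $L^2$ can be much smaller than $C_1+C_2$. We only ask that the derivatives in each \emph{fixed} direction be at most $L$, apart from a light tail. In the examples below $C_2$ is at least of order $d^2$, while $L\lesssim\log s$.

\paragraph{Ideas and their sources.}
Both parts split the error into zeroth and first moments near the spikes and a second order remainder, as in \cite{CFG2,TBR}. For (a), we build an inexact certificate, as in \cite{Gross,CP}. We replace the batches of the golfing scheme by randomized Kaczmarz steps \cite{SV} whose length adapts to the residual. For (b), we build no random certificate. The limit certificates of \cite{PKP} confine the error to a cone that does not depend on the support, and we bound $\Phi$ from below on that cone. The counting argument for this step (Lemma \ref{lem:descent}) is that of \cite{BIK}, in a one-sided form for independent samples.

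\paragraph{Outline of the paper.}
Section \ref{sec:examples} gives examples. Section \ref{sec:stability} contains the deterministic part of the analysis. Section \ref{sec:main} states the detailed result and the lower bounds, and Section \ref{sec:proof} proves the detailed result. The appendices verify the assumptions and prove the lower bounds.

\paragraph{Notations.}
Throughout, $s\ge2$ and $0<\rho\le\frac12$. The letters $C,c$ and the symbols $\lesssim,\asymp$ refer to absolute constants. For functions on $\Omega$,
\[
\dotp fg:=\EE[\bar fg],\qquad \norm f^2:=\dotp ff,\qquad \norm f_m^2:=\frac1m\sum_{k=1}^m|f(\omega_k)|^2 .
\]
We write $\psi(x)$ for the function $\omega\mapsto\overline{\varphi_\omega(x)}$, and $f_\nu:=\int\psi\,\rd\nu$. Thus $\norm{\Phi\nu}=\norm{f_\nu}_m$, while $\norm{f_\nu}$ is the kernel norm (maximum mean discrepancy) of $\nu$.

\section{Examples}\label{sec:examples}

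We revisit three examples of \cite{PKP}, under the same separation conditions. We display the sample size for a fixed measure. For uniform recovery, multiply the first term in the parentheses by $\log s$. In the last two examples $\Xx$ is convex, with Fisher diameter at most $R$, where $R\ge1$. The computations are in Appendix \ref{app:examples}.

\paragraph{Discrete Fourier sampling.}
Let $\Xx=\mathbb T^d$ and $\varphi_\omega(x)=e^{2\ii\pi\omega^\top x}$. Let $\Lambda$ be the spectral measure of the product Jackson kernel with cut-off $f_c\ge128$. If $\norm{x_i-x_j}\gtrsim d^{1/2}s^{1/4}/f_c$ for $i\ne j$, it suffices that
\[
m\gtrsim\min(d,\log s)^2\,s\,\big(d\log(sdf_c)+\log(1/\rho)\big).
\]
The bound of \cite{PKP} is $d^2s\,(d\log(sdf_c)+\log s\,\log(s/\rho))$.

\paragraph{Continuous Fourier sampling.}
Let $\varphi_\omega(x)=e^{\ii\omega^\top x}$ and $\Lambda=\mathcal N(0,\Sigma^{-1})$. If $\norm{\Sigma^{-1/2}(x_i-x_j)}\gtrsim\sqrt{\log s}$, it suffices that
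\[
m\gtrsim\log^2(s)\,s\,\big(d\log(sdR)+\log(1/\rho)\big).
\]
In \cite{PKP}, the factor corresponding to $\log^2s$ is $(d+\log^2(dm/\rho))^2$.

\paragraph{Sketching Gaussian mixtures.}
For mixtures with known covariance $\Sigma$, one takes $\Lambda=\mathcal N(0,\Sigma^{-1}/d)$ and $\varphi_\omega(x)=(1+2/d)^{d/4}e^{\ii\omega^\top x-\omega^\top\Sigma\omega/2}$. If $\norm{\Sigma^{-1/2}(x_i-x_j)}\gtrsim\sqrt{d\log s}$, it suffices that
\[
m\gtrsim\min(d,\log s)^2\,s\,\big(d\log(sdR)+\log(1/\rho)\big).
\]
Up to logarithms, one sketching operator of size $sd$ therefore recovers every separated mixture. This is the order of the number of unknown parameters. The earlier sizes were $sd^3$ for one mixture \cite{PKP} and $s^2d$ for all mixtures \cite{GBKT,BG}.

\section{Stability and limit certificates}\label{sec:stability}

We assume that any two points of $\Xx$ are joined by a minimizing geodesic, as the Taylor expansions of \cite{PKP} also require. We denote by $D$ and $D^2$ the first two covariant derivatives. For each $\omega$, the feature $\varphi_\omega$ and these derivatives are assumed bounded on $\Xx$. The letter $u$ denotes a real tangent vector of unit Fisher length.

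\subsection{Admissible supports}

Fix $r>0$, $\varepsilon_0,\varepsilon_2\in(0,1]$ and $\kappa\ge\max(1/\varepsilon_0,1/\varepsilon_2)$. Let $X=\{x_j\}$ be a set of at most $s$ points whose open balls $\xn_j$ of radius $r$ are disjoint. Let $\xn$ be the union of these balls and $\xf$ its complement. Define
\[
\varpi(x):=\begin{cases}\varepsilon_2\,\dd(x,x_j)^2&x\in\xn_j,\\ \varepsilon_0&x\in\xf,\end{cases}
\qquad Q(\nu):=\int\varpi\,\rd|\nu| .
\]

Choose an orthonormal tangent basis $(u_{jl})_{l\le d}$ at each $x_j$. List the functions $\psi(x_j)$ and $D\psi(x_j)[u_{jl}]$ as $\gamma_1,\dots,\gamma_n$, where $n\le s(d+1)$. By the normalization and the definition of the metric, $\norm{\gamma_i}=1$. Let $\Upsilon$ be their Gram matrix, which is real. Let $V$ be their span and $P$ the orthogonal projection onto $V$. For $z=(b_j,v_j)_j\in\CC^n$, with $b_j\in\CC$ and $v_j\in\CC^d$, put
\[
z\cdot\gamma:=\sum_iz_i\gamma_i,\qquad \norm z_{*,1}:=\sum_j\big(|b_j|+\norm{v_j}_2\big)\le\sqrt{2s}\,\norm z_2 .
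\]
The \emph{remainder atoms} of $X$ are the elements of
\[
\Rr:=\{\varepsilon_0^{-1}\psi(x):x\in\xf\}\cup\{\varepsilon_2^{-1}D^2\psi(x)[u,u]:x\in\xn,\ u\}.
\]

\begin{defn}\label{def:adm}
Such a set $X$ is \emph{admissible} if:
\begin{enumerate}[label=(K\arabic*)]
\item $\Upsilon\succeq\frac12\mathrm{Id}$;
\item for each $\chi\in\Rr$, we have $P\chi=z\cdot\gamma$ with $\norm z_{*,1}\le\kappa$;
\item for all unimodular $(\sigma_j)$ there is $g_\sigma\in V$ with $\norm{g_\sigma}^2\le2s$ such that $\eta(x):=\dotp{g_\sigma}{\psi(x)}$ satisfies $\eta(x_j)=\bar\sigma_j$ and $|\eta|\le1-\varpi$ on $\Xx$.
\end{enumerate}
\end{defn}

These conditions involve only the limit kernel. Under the curvature and decay hypothesis \cite[Assumption~1]{PKP}, every $\Delta$-separated set of $s$ points is admissible, with constants that depend only on the kernel. This is checked in Appendix \ref{app:pkp}.

\subsection{Stable recovery bounds}

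\begin{lem}\label{lem:taylor}
Let $X$ be admissible and let $\nu$ be a complex measure. There are $z=(b_j,v_j)_j$ with $b_j=\nu(\xn_j)$, and a complex measure $\xi$ on the parameters of $\Rr$ with total variation at most $Q(\nu)$, such that
\begin{equation}\label{eq:taylor}
f_\nu=z\cdot\gamma+\int\chi\,\rd\xi(\chi)\quad\text{on }\Omega .
\end{equation}
Moreover $Pf_\nu=z^P\cdot\gamma$, where
\begin{equation}\label{eq:zP}
\norm{z^P-z}_{*,1}\le\kappa Q(\nu),\qquad \norm z_{*,1}\le2\sqrt s\,\norm{f_\nu}+\kappa Q(\nu).
\end{equation}
\end{lem}

\begin{proof}
For $x\in\xn_j$, choose measurably a minimizing geodesic $c_x:[0,1]\to\xn_j$ from $x_j$ to $x$. Its speed is $\dd(x_j,x)$, and
\[
\psi(x)=\psi(x_j)+D\psi(x_j)[\dot c_x(0)]+\int_0^1(1-t)\,D^2\psi(c_x(t))[\dot c_x(t),\dot c_x(t)]\,\rd t .
\]
The integral is a mixture of remainder atoms of total weight $\varpi(x)/2$. For $x\in\xf$, $\psi(x)$ is $\varpi(x)$ times a remainder atom. Integrating against $\nu$ gives \eqref{eq:taylor}. Applying $P$ and (K2) gives the first bound in \eqref{eq:zP}. By (K1), $\norm{z^P}_{*,1}\le\sqrt{2s}\norm{z^P}_2\le2\sqrt s\norm{f_\nu}$, which gives the second.
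\end{proof}

The next proposition reduces recovery to one inequality.

\begin{prop}\label{prop:stab}
Let $\mu_0$ have admissible support and signs $\sigma_j=a_j/|a_j|$. Let $y$ be as in \eqref{eq:model}, let $\lambda=\delta/\sqrt s>0$, and suppose that $F_\lambda(\hat\mu)\le F_\lambda(\mu_0+\tilde\mu_0)$. If $\nu:=\hat\mu-\mu_0-\tilde\mu_0$ satisfies
\begin{equation}\label{eq:key}
|\dotp{g_\sigma}{f_\nu}|\le C\sqrt s\,\norm{\Phi\nu}+\tfrac12Q(\nu),
\end{equation}
then $Q(\nu)+Q(\hat\mu)+\sqrt s\norm{\Phi\nu}\lesssim\Ee$ and $|\hat\mu|(\Xx)\le|\mu_0|(\Xx)+\Ee$.
\end{prop}

\begin{proof}
Put $T:=|\tilde\mu_0|(\Xx)$ and $A:=\norm{\Phi\hat\mu-y}$. The hypothesis on $F_\lambda$ gives
\begin{equation}\label{eq:opt}
\frac{A^2}{2\lambda}+|\hat\mu|(\Xx)\le\frac{\delta^2}{2\lambda}+|\mu_0|(\Xx)+T ,
\end{equation}
which proves the last claim. By (K3), $\int\eta\,\rd\mu_0=|\mu_0|(\Xx)$ and
\[
Q(\hat\mu)\le|\hat\mu|(\Xx)-\re\int\eta\,\rd\hat\mu\le|\hat\mu|(\Xx)-|\mu_0|(\Xx)+T+|\dotp{g_\sigma}{f_\nu}| .
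\]
Since $Q(\mu_0)=0$ and $\varpi\le1$, we have $|Q(\nu)-Q(\hat\mu)|\le T$. Also $\norm{\Phi\nu}\le A+\delta$. With \eqref{eq:key} and \eqref{eq:opt}, this yields
\[
\tfrac12Q(\nu)+\frac{A^2}{2\lambda}\le\frac{\delta^2}{2\lambda}+3T+C\sqrt s\,(A+\delta).
\]
As $C\sqrt sA\le A^2/(4\lambda)+C^2s\lambda$, we get $Q(\nu)+A^2/\lambda\lesssim\Ee$. Finally, $2\sqrt sA\le A^2/\lambda+s\lambda\lesssim\Ee$.
\end{proof}

\section{Sparse recovery}\label{sec:main}

\subsection{Directionally bounded features}

Our hypothesis on the features concerns a dictionary that does not depend on the support:
\[
\Aa:=\big\{\kappa\psi(x),\ \ \kappa D\psi(x)[u],\ \ \varepsilon_2^{-1}D^2\psi(x)[u,u]\ :\ x\in\Xx,\ u\big\}.
\]
Set $\tau:=c_0/\sqrt s$, where $c_0\le1/24$ is a small absolute constant fixed in the proof.

\begin{ass}\label{ass:feat}
There are a measurable set $\Omega_0\subset\Omega$ and numbers $L\ge1$ and $H\ge d\log(2sd)$ such that:
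\begin{enumerate}[label=(\roman*)]
\item every $\chi\in\Aa$ satisfies
$\EE\big[|\chi|^2\one_{\Omega\setminus\Omega_0}\big]\le\tau^2$ and
$\EE\big[e^{|\chi|/L}\one_{\Omega_0\cap\{|\chi|>L\}}\big]\le\tau^2/L^2$;
\item $\Aa$ contains a $\tau$-net for the uniform norm on $\Omega_0$ with at most $e^H$ elements.
\end{enumerate}
\end{ass}

In (i), the point $x$ and the direction $u$ are fixed before the expectation is taken. The assumption involves neither $m$ nor $\rho$, and the samples need not all lie in $\Omega_0$. Appendix \ref{app:pkp} shows that the hypotheses of \cite{PKP} imply it, with the values of $L$ and $H$ announced in Theorem \ref{thm:informal}.

\subsection{Main result}

For data \eqref{eq:model} with $\delta>0$ and $\lambda=\delta/\sqrt s$, call $\hat\mu$ a \emph{near-solution} if $F_\lambda(\hat\mu)\le F_\lambda(\mu_0+\tilde\mu_0)$. This relaxation is taken from \cite{DGJ}, and it includes every BLASSO solution. Any $\lambda\asymp\delta/\sqrt s$ can be treated in the same way. Recall that $\hat a_j=\hat\mu(\xn_j)$ and $\hat A_j=|\hat\mu|(\xn_j)$.

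\begin{thm}\label{thm:main}
Suppose that Assumption \ref{ass:feat} holds.
\begin{enumerate}[label=(\alph*)]
\item Fix $\mu_0$ with admissible support. If
\begin{equation}\label{eq:ma}
m\ge CL^2s\,\big(H+\log(1/\rho)\big),
\end{equation}
then with probability at least $1-\rho$, for all $\tilde\mu_0,w,\delta$, every near-solution satisfies
\[
\Tt^2\Big(|\hat\mu|,\sum_j\hat A_j\delta_{x_j}\Big)\lesssim\frac{\Ee}{\min(\varepsilon_0,\varepsilon_2)},\qquad \norm{\hat a-a}_2\lesssim\kappa\,\Ee .
\]
\item If
\begin{equation}\label{eq:mb}
m\ge CL^2s\,\big(H\log(Ls)+\log(1/\rho)\big),
\end{equation}
then with probability at least $1-\rho$, for all $\mu_0$ with admissible support and all $\tilde\mu_0,w,\delta$, every near-solution satisfies the bounds of (a), and also
\[
\Tt^2(|\hat\mu|,|\mu_0|)+\norm{\hat a-a}_1\lesssim\kappa\,\Ee,\qquad
\norm{f_{\hat\mu-\mu_0-\tilde\mu_0}}\lesssim\delta+\frac{|\tilde\mu_0|(\Xx)}{\sqrt s}.
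\]
\end{enumerate}
\end{thm}

The amplitude bounds carry the kernel constant $\kappa$, whereas the $\ell^\infty$ bound of \cite{PKP} carries $1/\min(\varepsilon_0,\varepsilon_2)$. Both are absolute constants in Section \ref{sec:examples}.

We say that $\mu_0$ is \emph{exactly recovered} if it is the only minimizer of $|\mu|(\Xx)$ subject to $\Phi\mu=\Phi\mu_0$.

\begin{cor}\label{cor:exact}
On the event of (a), $\mu_0$ is exactly recovered. On the event of (b), all measures with admissible support are exactly recovered, and any two of them satisfy $\norm{f_{\mu-\mu'}}\lesssim\norm{\Phi(\mu-\mu')}$.
\end{cor}

\begin{proof}
If $\Phi\hat\mu=\Phi\mu_0=y$ and $|\hat\mu|(\Xx)\le|\mu_0|(\Xx)$, then $\hat\mu$ is a near-solution for every $\delta>0$. Letting $\delta\to0$ gives $\hat\mu=\mu_0$. For the last claim, assume that $|\mu'|(\Xx)\le|\mu|(\Xx)$. Apply (b) with $\mu_0=\mu$, $\tilde\mu_0=0$, $y=\Phi\mu'$, $\hat\mu=\mu'$ and any $\delta>\norm{\Phi(\mu-\mu')}$.
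\end{proof}

The last inequality is the lower half, with an absolute constant, of the restricted isometry property studied in \cite{GBKT,BG}.

\subsection{Sharpness}

\begin{prop}\label{prop:lower}
For $R=2^p$ and $s=2^l$ with $2\le s\le\sqrt R$, there is a model with $d=1$ in which $\kappa,L\lesssim1$ and $H\asymp\log R$, and the following holds.
\begin{enumerate}[label=(\alph*)]
\item Some $\mu_0$ with admissible support is exactly recovered with probability at least $1-\rho$ only if $m\gtrsim s(H+\log(1/\rho))$.
\item If $p$ is large and $s\ge p^{12}$, exact recovery of all measures with admissible support holds with probability at least $1-\rho$ only if $m\gtrsim s(H\log s+\log(1/\rho))$.
\end{enumerate}
\end{prop}

The proof, in Appendix \ref{app:lower}, embeds the Walsh matrix into a smooth model with a translation invariant kernel.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

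\paragraph{Outline of the proof.}
In both parts the goal is \eqref{eq:key}. Step 1 approximates a fixed functional $\dotp g\cdot$, with $g\in V$, by a weighted sum of the samples. Step 2 deduces (a). Step 3 bounds $\norm f$ by $\norm f_m$ uniformly over mixtures of atoms. Step 4 deduces (b).

\subsection{Preliminaries}

Let $\Bb$ be the set of functions $\int\chi\,\rd\xi(\chi)$, where $\xi$ is a complex measure on the parameters of $\Aa$ with total variation at most $1$. For admissible $X$ we have $\Rr\subset\Bb$, since $\kappa\ge1/\varepsilon_0$. Splitting each $v_j$ into real and imaginary parts, and then using (K1), gives
\begin{equation}\label{eq:VinB}
z\cdot\gamma\in\frac{\sqrt2\,\norm z_{*,1}}\kappa\,\Bb,\qquad\text{and}\qquad q\in3\sqrt s\,\norm q\,\Bb\quad\text{for all }q\in V .
\end{equation}
Define $f^\sharp:=(|f|-L)_+\one_{\Omega_0}$ and $M:=m\tau^2/L^2$.

\begin{lem}\label{lem:tails}
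Every $f\in\Bb$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\norm{f\one_{\Omega\setminus\Omega_0}}\le\tau$, $\ \norm{f^\sharp}^2\le2\tau^2$, and $\Lambda(\Omega_0\cap\{|f|>2L\})\le\tau^2/L^2$;
\item $\norm{f\one_U}\le5\tau$ whenever $\Lambda(U\cap\Omega_0)\le4\tau^2/L^2$;
\item $\sum_kf^\sharp(\omega_k)\le2LM$ with probability at least $1-e^{-M}$.
\end{enumerate}
\end{lem}

\begin{proof}
The maps $t\mapsto t^2$ and $t\mapsto e^{(t-L)_+/L}-1$ are convex and nondecreasing on $\RR_+$, and vanish at $0$. Jensen's inequality and Assumption \ref{ass:feat}(i) therefore give the first bound of (i), and
\[
\EE\big[e^{f^\sharp/L}-1\big]\le\tau^2/L^2 .
\]
The rest of (i) follows from $e^t-1\ge\max(t,t^2/2)$. For (ii), use $|f|\one_U\le|f|\one_{\Omega\setminus\Omega_0}+L\one_{U\cap\Omega_0}+f^\sharp$. For (iii), independence gives $\EE\exp(\sum_kf^\sharp(\omega_k)/L)\le e^M$, and Markov's inequality applies.
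\end{proof}

We also use Freedman's inequality \cite{Freedman}. If real martingale differences are bounded by $b$ and their conditional variances sum to at most $v$, then their sum exceeds $\sqrt{2vt}+2bt/3$ with probability at most $e^{-t}$.

\subsection{Step 1: golfing one sample at a time}

\begin{prop}\label{prop:golf}
Fix an admissible $X$ and $g\in V$ with $0<\norm g^2\le2s$. With probability at least $1-12e^{H-M}$, every complex measure $\nu$ satisfies
\begin{equation}\label{eq:golf}
|\dotp g{f_\nu}|\le32\sqrt s\,\norm{\Phi\nu}+\tfrac14Q(\nu)+\sqrt{2s}\,e^{-m/(256nL^2)}\norm{Pf_\nu}.
\end{equation}
\end{prop}

\begin{proof}
\emph{The construction.}
Let $E_\omega\in V$ represent evaluation at $\omega$, so that $\dotp{E_\omega}q=q(\omega)$ for $q\in V$. By (K1), $\norm{E_\omega}^2\le2\norm{\gamma(\omega)}_2^2$. For nonzero $q\in V$, let
\[
G(q):=\big\{\omega\in\Omega_0:\ \norm{\gamma(\omega)}_2\le2L\sqrt n,\ \ |q(\omega)|\le6L\sqrt s\,\norm q\big\}.
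\]
On $\Omega_0$, the first condition can fail only if $\sum_i(\gamma_i^\sharp)^2>nL^2$. As $\gamma_i\in\Bb$, Lemma \ref{lem:tails}(i) and \eqref{eq:VinB} give
\begin{equation}\label{eq:G}
\Lambda(\Omega_0\setminus G(q))\le3\tau^2/L^2 .
\end{equation}
Put $\alpha:=16\norm g/m$ and $\beta:=16nL^2\alpha$. Starting from $q_0:=g$, define for $k=1,\dots,m$
\[
\theta_k:=\frac\alpha{\norm{q_{k-1}}+\beta},\qquad
c_k:=\theta_k\,q_{k-1}(\omega_k)\one_{G(q_{k-1})}(\omega_k),\qquad
q_k:=q_{k-1}-c_kE_{\omega_k}.
\]
When $c_k\ne0$ we have $\theta_k\norm{E_{\omega_k}}^2\le8nL^2\alpha/\beta=\frac12$. Hence $\norm{q_k}\ge\norm{q_{k-1}}/2>0$, and the iteration is well defined. Since $g-q_m=\sum_kc_kE_{\omega_k}$, the linear functional
\begin{equation}\label{eq:Z}
Z(f):=\sum_k\bar c_kf(\omega_k)-\dotp{g-q_m}f
\end{equation}
vanishes on $V$. We bound in turn the weights $c_k$, the residual $q_m$, and $Z$ on $\Rr$.

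\smallskip\emph{The weights.}
Let
\[
Y_k:=\frac{|q_{k-1}(\omega_k)|^2}{\norm{q_{k-1}}^2}\,\one_{G(q_{k-1})}(\omega_k)\in[0,b],\qquad b:=36L^2s,
\]
and let $\EE_k$ denote expectation given $\omega_1,\dots,\omega_{k-1}$. By \eqref{eq:VinB}, \eqref{eq:G} and Lemma \ref{lem:tails}(ii),
\[
1\ge\EE_kY_k\ge1-(15c_0)^2\ge\tfrac12 .
\]
By convexity, $\EE_ke^{-Y_k/b}\le e^{-(1-1/e)/(2b)}$ and $\EE_ke^{Y_k/b}\le e^{(e-1)/b}$. Markov's inequality then shows that
\begin{equation}\label{eq:Y}
m/4\le\sum_kY_k\le2m
\end{equation}
except with probability at most $2e^{-m/(16b)}\le2e^{-M}$. We always have $|c_k|\le\alpha\sqrt{Y_k}\le6\alpha L\sqrt s$. On the event \eqref{eq:Y}, $\sum_k|c_k|^2\le2\alpha^2m\le1024s/m$. So for every $f$,
\begin{equation}\label{eq:weights}
\Big|\sum_k\bar c_kf(\omega_k)\Big|\le32\sqrt s\,\norm{f\one_{\Omega_0}}_m .
\end{equation}

\smallskip\emph{The residual.}
Expanding the square gives $\norm{q_k}^2\le(1-\theta_kY_k)\norm{q_{k-1}}^2$. Therefore
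\[
\norm{q_k}\le(1-\theta_kY_k/2)\norm{q_{k-1}},\qquad \log\norm{q_k}\le\log\norm{q_{k-1}}-\theta_kY_k/2 .
\]
By the choice of $\theta_k$, the potential $\norm{q_k}+\beta\log\norm{q_k}$ drops by at least $\alpha Y_k/2$ at step $k$. On the event \eqref{eq:Y}, this gives $\beta\log(\norm{q_m}/\norm g)\le\norm g-\alpha m/8=-\alpha m/16$, that is,
\begin{equation}\label{eq:residual}
\norm{q_m}\le\norm g\,e^{-m/(256nL^2)} .
\end{equation}

\smallskip\emph{One remainder atom.}
Fix $\chi\in\Rr$ and put $h:=(\chi-P\chi)/3$. Then $h\perp V$, and $h\in\Bb$ by (K2) and \eqref{eq:VinB}. Thus
\[
Z(\chi)=3Z(h)=3\sum_k\bar c_kh(\omega_k).
\]
Let $h':=h\one_{\{|h|\le2L\}}$. We split the last sum into three parts. In each we use $\alpha m\lesssim\sqrt s$ and $L^2sM/m=s\tau^2=c_0^2$.
\begin{itemize}
\item On $\Omega_0$ we have $|h-h'|\le2h^\sharp$. By Lemma \ref{lem:tails}(iii), except with probability $e^{-M}$,
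\[
\sum_k|c_k|\,|(h-h')(\omega_k)|\le24\alpha\sqrt s\,L^2M\lesssim c_0^2 .
\]
\item Let $U$ be the complement of $G(q_{k-1})\cap\{|h|\le2L\}$. Then $\Lambda(U\cap\Omega_0)\le4\tau^2/L^2$. Since $\dotp{q_{k-1}}h=0$, Cauchy--Schwarz and Lemma \ref{lem:tails}(ii) give
\[
\big|\EE_k[\bar c_kh'(\omega_k)]\big|=\theta_k\big|\dotp{q_{k-1}\one_U}{h\one_U}\big|\le75\alpha\sqrt s\,\tau^2 .
\]
These conditional means sum to $O(c_0^2)$.
\item The centered variables $\bar c_kh'(\omega_k)-\EE_k[\bar c_kh'(\omega_k)]$ are bounded by $24\alpha L^2\sqrt s\lesssim L^2s/m$. Their conditional variances sum to at most $4L^2\alpha^2m\lesssim L^2s/m$. Apply Freedman's inequality with $t=M$ to the real and imaginary parts. Their sum is $O(c_0)$, except with probability $4e^{-M}$.
\end{itemize}
Hence $|Z(\chi)|\le Cc_0$ except with probability $5e^{-M}$, where $C$ does not depend on $c_0$.

\smallskip\emph{All remainder atoms.}
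Each of the two families that make up $\Rr$ is a subset of $\Aa$ multiplied by a factor at most $1$. So $\Rr$ contains a $2\tau$-net, for the uniform norm on $\Omega_0$, with at most $2e^H$ elements. With probability at least $1-12e^{H-M}$, \eqref{eq:Y} holds and $|Z|\le Cc_0$ on this net.

If $\chi'$ is a net point for $\chi\in\Rr$, then $\norm{\chi-\chi'}\le4\tau$ by Lemma \ref{lem:tails}(i). By \eqref{eq:weights} and $\norm{g-q_m}\le2\norm g$, we get $|Z(\chi-\chi')|\lesssim\sqrt s\,\tau=c_0$. For $c_0$ small enough, it follows that $|Z|\le\frac14$ on $\Rr$.

Since $Z$ vanishes on $V$, \eqref{eq:taylor} now gives $|Z(f_\nu)|\le Q(\nu)/4$. By \eqref{eq:Z},
\[
\dotp g{f_\nu}=\sum_k\bar c_kf_\nu(\omega_k)-Z(f_\nu)+\dotp{q_m}{Pf_\nu},
\]
and \eqref{eq:golf} follows from \eqref{eq:weights} and \eqref{eq:residual}.
\end{proof}

\subsection{Step 2: recovery of a fixed measure}

Let $\gamma_i^*\in V$ be the dual basis, so that $\dotp{\gamma_i^*}{f_\nu}=z^P_i$. By (K1), $\norm{\gamma_i^*}^2\le2$. We apply Proposition \ref{prop:golf} to $g_\sigma$ and to each $\sqrt s\,\gamma_i^*$. Since $n\le2sd$ and $H\ge d\log(2sd)$, condition \eqref{eq:ma} with $C$ large gives
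\[
12(n+1)e^{H-M}\le\rho,\qquad \sqrt2\,n\,e^{-m/(256nL^2)}\le\tfrac12 .
\]
So all $n+1$ conclusions hold with probability at least $1-\rho$. On this event, for any $\nu$, put
\[
\Theta:=\sqrt s\,\norm{z^P}_\infty,\qquad A:=32\sqrt s\,\norm{\Phi\nu}+\tfrac14Q(\nu).
\]
As $\norm{Pf_\nu}\le n\norm{z^P}_\infty$, the last term of \eqref{eq:golf} is at most $\Theta/2$. The targets $\sqrt s\,\gamma_i^*$ give $\Theta\le A+\Theta/2$, so $\Theta\le2A$. The target $g_\sigma$ then gives $|\dotp{g_\sigma}{f_\nu}|\le2A$, which is \eqref{eq:key}.

Now take $\nu=\hat\mu-\mu_0-\tilde\mu_0$. Proposition \ref{prop:stab} yields $A+Q(\hat\mu)\lesssim\Ee$. Discard the mass of $|\hat\mu|$ in $\xf$, and move its mass in $\xn_j$ to $x_j$. This costs
\begin{equation}\label{eq:transport}
|\hat\mu|(\xf)+\sum_j\int_{\xn_j}\dd(x,x_j)^2\,\rd|\hat\mu|\le\frac{Q(\hat\mu)}{\min(\varepsilon_0,\varepsilon_2)},
\end{equation}
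which proves the transport bound. Finally $\hat a_j-a_j=b_j+\tilde\mu_0(\xn_j)$, so \eqref{eq:zP} gives
\[
\norm{\hat a-a}_2\le\Theta+\kappa Q(\nu)+|\tilde\mu_0|(\Xx)\lesssim\kappa\,\Ee .
\]
This proves part (a).

\subsection{Step 3: a uniform lower bound on the empirical norm}

We first treat a finite bounded dictionary. The proof follows \cite{BIK}: one relative entropy pays for the corrections at all scales, and the corrections are counted on a doubled sample. We include it because we need independent samples from an arbitrary probability space, without orthogonality and with explicit dependence on $\rho$.

\begin{lem}\label{lem:descent}
Let $H\ge1$ and $S\ge2$. Let $(h_i)$ be a family of at most $e^H$ complex functions on $\Omega$ with $|h_i|\le1$. If $m\ge CS(H\log S+\log(1/\rho))$, then with probability at least $1-\rho$, every $f$ in their convex hull satisfies
\[
\norm f^2\le432\norm f_m^2+2/S .
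\]
\end{lem}

\begin{proof}
\emph{Encoding the level sets.}
Fix points $\omega_1,\dots,\omega_{2m}$. For a probability vector $p$, write $h_p:=\sum_ip_ih_i$, and let $f=h_\pi$. Start from the uniform vector $p$ and run stages $j=0,1,\dots$, with $t_j:=2^{-j-2}$. During stage $j$, as long as some pair $(k,\zeta)\in\{1,\dots,2m\}\times\{\pm1,\pm\ii\}$ satisfies $\re[\zeta(f-h_p)(\omega_k)]>t_j$, multiply each $p_i$ by $\exp(t_j\re[\zeta h_i(\omega_k)])$ and renormalize.

By Hoeffding's lemma, such an update changes the relative entropy $\mathrm{KL}(\pi\|p)$ by
\[
-t_j\re[\zeta f(\omega_k)]+\log\sum_ip_ie^{t_j\re[\zeta h_i(\omega_k)]}
\le-t_j\re[\zeta(f-h_p)(\omega_k)]+\frac{t_j^2}2\le-\frac{t_j^2}2 .
\]
This entropy is nonnegative and starts at most at $H$. So every stage ends, and the multisets $I_j$ of pairs used in stage $j$ satisfy
\begin{equation}\label{eq:budget}
\sum_j4^{-j}|I_j|\le32H .
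\end{equation}
Let $f_j$ be $h_p$ at the end of stage $j$, and let $B_j:=\{k:|f_j(\omega_k)|\ge2^{-j}\}$. Updates commute, so $B_j$ is determined by the \emph{record} $(I_0,\dots,I_j)$. Since $|f-f_j|\le2^{-j-1}$ at the $2m$ points,
\[
\{k:|f(\omega_k)|\ge3\cdot2^{-j-1}\}\subset B_j\subset\{k:|f(\omega_k)|\ge2^{-j-1}\}.
\]
Together with $|f|\le1$, this gives
\begin{equation}\label{eq:levels}
\tfrac19|f(\omega_k)|^2\le\sum_j4^{-j}\one_{B_j}(k)\le6|f(\omega_k)|^2 .
\end{equation}

\smallskip\emph{Counting.}
Let $\theta:=H/(8m)\le\frac12$. Give an arbitrary record the length $\ell_j:=\sum_{i\le j}(3H+|I_i|\log(1/\theta))$. The sum of $\theta^{|I|}$ over all finite multisets of the $8m$ pairs is $(1-\theta)^{-8m}\le e^{2H}$. Hence the sum of $e^{-\ell_j}$ over all $j$ and all records is at most $\sum_je^{-(j+1)H}\le1$. For the records produced by $f$, \eqref{eq:budget} gives
\begin{equation}\label{eq:length}
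\sum_j4^{-j}\ell_j=\frac43\sum_i4^{-i}\big(3H+|I_i|\log(1/\theta)\big)\lesssim H\log(8m/H).
\end{equation}

\smallskip\emph{Symmetrization.}
Form a random set $J$ by choosing one index from each pair $\{k,m+k\}$, uniformly and independently. For any fixed set $B$ of indices,
\[
\EE\exp\big(\tfrac12|B\setminus J|-2|B\cap J|\big)\le1,
\]
because each pair contributes a factor $1$, $e^{-3/2}$ or $(e^{1/2}+e^{-2})/2<1$. By Markov's inequality and a union bound, with probability at least $1-\rho/2$ every record satisfies
\[
|B_j\setminus J|\le4|B_j\cap J|+2\ell_j+2\log(2/\rho).
\]
Multiply by $4^{-j}$ and sum over $j$. By \eqref{eq:levels} and \eqref{eq:length}, every $f$ in the hull then satisfies
\begin{equation}\label{eq:ghost}
\frac1m\sum_{k\notin J}|f(\omega_k)|^2-\frac{216}m\sum_{k\in J}|f(\omega_k)|^2
\le C\,\frac{H\log(8m/H)+\log(2/\rho)}m\le\frac1S .
\end{equation}
The last inequality uses the hypothesis on $m$.

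Now draw the $2m$ points independently from $\Lambda$. Those indexed by $J$ form our sample, and the others form an independent copy. Suppose that the lemma fails on the sample for some $f$, which we may take with rational weights. Then $\norm f^2>2/S$. By Chebyshev's inequality and $|f|\le1$, the mean of $|f|^2$ over the copy is at least $\norm f^2/2$ with conditional probability at least $1-4/(m\norm f^2)\ge\frac12$. When this happens, \eqref{eq:ghost} fails. So the lemma fails with probability at most $\rho$.
\end{proof}

We now pass to the continuous, possibly unbounded dictionary $\Aa$.

\begin{prop}\label{prop:unif}
There is an absolute constant $C_3$, independent of $c_0$, such that under \eqref{eq:mb}, with probability at least $1-\rho$,
\[
\norm f\le C_3(\norm f_m+\tau)\qquad\text{for all }f\in\Bb .
\]
\end{prop}

\begin{proof}
Let $(\chi_i)$ be the net of Assumption \ref{ass:feat}(ii), and put $\tilde\chi_i:=\chi_i\min(1,L/|\chi_i|)\one_{\Omega_0}$. Given $f=\int\chi\,\rd\xi$ in $\Bb$, assign each atom to the first net point within distance $\tau$. Let $\xi_i$ be the total weight assigned to $\chi_i$, so that $\sum_i|\xi_i|\le1$. Set
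\[
\tilde f:=\sum_i\xi_i\tilde\chi_i,\qquad o:=\sum_i|\xi_i|\chi_i^\sharp .
\]
On $\Omega_0$ we have $|f-\tilde f|\le\tau+o$. So Lemma \ref{lem:tails}(i) gives $\norm f\le\norm{\tilde f}+4\tau$.

Since $|\tilde f|\le L\one_{\Omega_0}$, we also have $|\tilde f|\le|f|+\tau+\min(o,L)$ everywhere. Except with probability $e^{H-M}\le\rho/2$, Lemma \ref{lem:tails}(iii) holds for every $\chi_i$. In that case
\[
\norm{\min(o,L)}_m^2\le\frac Lm\sum_ko(\omega_k)\le2\tau^2,
\qquad\text{so}\qquad\norm{\tilde f}_m\le\norm f_m+3\tau .
\]

Finally, $\tilde f/(2L)$ lies in the convex hull of the at most $4e^H$ functions $\zeta\tilde\chi_i/L$, with $\zeta\in\{\pm1,\pm\ii\}$. Apply Lemma \ref{lem:descent} with $S=L^2/\tau^2$ and failure probability $\rho/2$. Its hypothesis follows from \eqref{eq:mb}, once the constant there is large in terms of $c_0$. It gives $\norm{\tilde f}^2\le432\norm{\tilde f}_m^2+8\tau^2$. Combining the three bounds proves the claim.
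\end{proof}

\subsection{Step 4: recovery of all measures}

We work on the event of Proposition \ref{prop:unif}, which does not depend on $X$. For any admissible $X$ and any $\nu$, Lemma \ref{lem:taylor} and \eqref{eq:VinB} show that
\[
f_\nu\in3\big(\sqrt s\,\norm{f_\nu}+Q(\nu)\big)\Bb .
\]
By homogeneity,
\[
\sqrt s\,\norm{f_\nu}\le C_3\sqrt s\,\norm{\Phi\nu}+3C_3c_0\big(\sqrt s\,\norm{f_\nu}+Q(\nu)\big).
\]
Taking $c_0\le1/(12C_3)$, we obtain
\begin{equation}\label{eq:unif}
\sqrt s\,\norm{f_\nu}\le\tfrac43C_3\sqrt s\,\norm{\Phi\nu}+\tfrac13Q(\nu).
\end{equation}
Since $\norm{g_\sigma}\le\sqrt{2s}$ and $\sqrt2/3<\frac12$, this implies \eqref{eq:key} for every sign vector.

Now take $\nu=\hat\mu-\mu_0-\tilde\mu_0$. Proposition \ref{prop:stab} and \eqref{eq:unif} give $Q(\nu)+Q(\hat\mu)+\sqrt s\norm{f_\nu}\lesssim\Ee$. This contains the bound in kernel norm. By \eqref{eq:zP},
\[
\norm{\hat a-a}_1\le\norm z_{*,1}+|\tilde\mu_0|(\Xx)\lesssim\kappa\,\Ee .
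\]
The bounds of (a) follow from this and \eqref{eq:transport}. Since $\hat A_j\ge|\hat a_j|$,
\[
\sum_j\big|\hat A_j-|a_j|\big|=\sum_j(\hat A_j-|a_j|)+2\sum_j(|a_j|-\hat A_j)_+
\le|\hat\mu|(\Xx)-|\mu_0|(\Xx)+2\norm{\hat a-a}_1\lesssim\kappa\,\Ee .
\]
Adding this to \eqref{eq:transport} bounds $\Tt^2(|\hat\mu|,|\mu_0|)$, and completes the proof of Theorem \ref{thm:main}.\qed

\section{Conclusion and outlooks}

For bounded features, the worst-case cost of off-the-grid compressed sensing is $s(H+\log(1/\rho))$ measurements for one measure and $s(H\log s+\log(1/\rho))$ for all of them, in the range covered by Proposition \ref{prop:lower}. That proposition concerns the class of models. It does not rule out better rates for a particular one, such as Fourier sampling on the circle. We do not know whether the factor $L^2\lesssim\log^2s$ in Section \ref{sec:examples} is needed. We have not tried to improve the separation conditions, but any new admissibility result for a limit kernel can be inserted directly into Theorem \ref{thm:main}.

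\appendix

\section{Comparison with the assumptions of \cite{PKP}}\label{app:pkp}

\paragraph{The kernel.}
Assumption 1 of \cite{PKP} provides a radius $r$, curvature constants $\bar\varepsilon_0,\bar\varepsilon_2$, bounds $B_0,B_2\ge1$ on the derivatives of $K$, and a separation $\Delta$. We read it as it is used in the proofs there: $\Delta\ge2r$, and the decay bounds hold in absolute value from separation $\Delta/2$ on. Put $\varepsilon_0=\bar\varepsilon_0/2$ and $\varepsilon_2=\bar\varepsilon_2/4$. Let $\norm z_{*,\infty}:=\max_j\max(|b_j|,\norm{v_j}_2)$, which is the norm dual to $\norm\cdot_{*,1}$.

In our notation, \cite[Theorem 2 and Lemma 3]{PKP} state that for every $\Delta$-separated set of $s$ points:
\begin{enumerate}[label=(\roman*)]
\item $\mathrm{Id}-\Upsilon$ has operator norm at most $\frac12$ for both $\norm\cdot_2$ and $\norm\cdot_{*,\infty}$;
\item $|\dotp{z\cdot\gamma}{\psi(x)}|\le B_0\norm z_{*,\infty}$ on $\xf$, and $|\dotp{z\cdot\gamma}{D^2\psi(x)[u,u]}|\le B_2\norm z_{*,\infty}$ on $\xn$;
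\item with $z_\sigma:=(\sigma_j,0)_j$ and $g_\sigma:=(\Upsilon^{-1}z_\sigma)\cdot\gamma$, the function $\eta$ satisfies $\eta(x_j)=\bar\sigma_j$ and $|\eta|\le1-\varpi$.
\end{enumerate}
Item (i) gives (K1), and also $\norm{g_\sigma}^2=z_\sigma^*\Upsilon^{-1}z_\sigma\le2s$. With (iii), this gives (K3). By (i), symmetry and duality, $\Upsilon^{-1}$ has norm at most $2$ for $\norm\cdot_{*,1}$. The coefficient vector of $P\chi$ is $\Upsilon^{-1}(\dotp{\gamma_i}\chi)_i$. So (ii) gives (K2) with $\kappa=2\max(B_0/\varepsilon_0,B_2/\varepsilon_2)$.

\paragraph{The features.}
For $q=0,1,2$, let $L_q(\omega)$ be the supremum over $x$ of the operator norm of $D^q\varphi_\omega(x)$. Let $L_3(\omega)$ be the Lipschitz constant of $D^2\varphi_\omega$ at distances at most $r$, with tangent spaces identified by isometries. Assumption 2 of \cite{PKP} provides thresholds $\bar L_0,\dots,\bar L_3$, and the constants in \eqref{eq:pkp-m} satisfy
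\[
C_1\asymp\kappa^2(\bar L_0^2+\bar L_1^2),\qquad C_2\ge\bar L_2^2/\bar\varepsilon_2^2 .
\]
Let $\Omega_0$ be the set where $L_q\le\bar L_q$ for all $q$. The tail condition in that assumption gives $\EE[L_q^2\one_{\Omega\setminus\Omega_0}]\lesssim1/m$, see \cite[Appendix A.3]{PKP}. In particular $\bar L_0\gtrsim1$, by the normalization.

Take $L:=\max(\kappa,\kappa\bar L_0,\kappa\bar L_1,\bar L_2/\varepsilon_2)$, so that $L^2\lesssim C_1+C_2$. Every atom is bounded by $L$ on $\Omega_0$. Moreover $\EE[|\chi|^2\one_{\Omega\setminus\Omega_0}]\lesssim\kappa^2/m$, which is at most $\tau^2$ under \eqref{eq:ma} or \eqref{eq:mb}. This proves Assumption \ref{ass:feat}(i).

For (ii), suppose that $\Xx$ has $t$-nets of size at most $(1+CR/t)^d$ for every $t>0$. The proof in \cite{PKP} uses this bound with $R$ the Fisher diameter, and it holds in our examples by a volume comparison. Let $\bar L:=\max(1,\bar L_0,\dots,\bar L_3)$. Discretize $x$, and then the unit sphere at each net point, at scale $c\min(r,\tau/(\kappa\bar L))$. This gives (ii) with
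\begin{equation}\label{eq:H}
H\lesssim d\log\big(sd\,\kappa\bar L\,(1+R)(1+1/r)\big).
\end{equation}
Theorem \ref{thm:informal} therefore follows from Theorem \ref{thm:main}.

\section{Application: Fourier features}\label{app:examples}

In the three examples of Section \ref{sec:examples} the metric is constant. After a linear change of the variables $x$ and $\omega$, it is Euclidean and
\[
\varphi_\omega(x)=A(\omega)e^{\ii\omega^\top x},\qquad|A|\le\sqrt e .
\]
In the first example, $A=1$ and the coordinates of $\omega$ are independent, symmetric and bounded by an absolute constant. In the second, $A=1$ and $\omega\sim\mathcal N(0,\mathrm{Id})$. In the third, $\omega\sim\mathcal N(0,(1+2/d)\mathrm{Id})$ and $A(\omega)=(1+2/d)^{d/4}e^{-\norm\omega^2/(2d+4)}$. In each case $\omega^\top u$ is subgaussian with an absolute constant.

The kernel hypothesis is verified in \cite[Appendices C and D]{PKP} under the stated separations, with $r,\bar\varepsilon_0,\bar\varepsilon_2\asymp1$. These separations increase with $s$, so smaller supports are covered too. The directional derivatives of $K$ are bounded by moments of the variables $\omega^\top u$. Hence $B_0,B_2,\kappa\lesssim1$.

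Every atom is bounded by $C(1+(\omega^\top u)^2)$ for some $u$. So $\EE e^{|\chi|/b}\le2$ for an absolute constant $b$. For $L\ge2b$, it follows that
\[
\EE\big[e^{|\chi|/L}\one_{\{|\chi|>L\}}\big]\le2e^{-L/(2b)},
\]
which is at most $\tau^2/L^2$ when $L=C\log s$. In the first and third examples all atoms are bounded by $Cd$, so $L=Cd$ is also allowed.

Take $\Omega_0:=\{\norm\omega^2\le C'ds^2\}$. Since $\EE\norm\omega^2\lesssim d$, the Cauchy--Schwarz and Markov inequalities give
\[
\EE\big[|\chi|^2\one_{\Omega\setminus\Omega_0}\big]\le C\,\Lambda(\Omega\setminus\Omega_0)^{1/2}\le\tau^2
\]
for $C'$ large. On $\Omega_0$, the derivatives of order at most $3$ are bounded by a polynomial in $sd$. So \eqref{eq:H} gives $H\lesssim d\log(sdR)$, with $R\asymp f_c\sqrt d$ on the torus. Finally, $\log(Ls)\lesssim\log s$.

\section{Proof of Proposition \ref{prop:lower}}\label{app:lower}

\paragraph{The model.}
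Let $\Xx=\RR/4R\mathbb Z$. Fix a smooth even function $\phi\ge0$ supported in $(-\frac12,\frac12)$, with $\int\phi^2=1$, and view it on $\Xx$. Identify integers with their binary digit vectors. For $\omega=(v,t)$ uniform on $\FF_2^{p+2}\times[0,1)$, set
\[
\varphi_\omega(x):=\sum_{j=0}^{4R-1}(-1)^{v\cdot j}\phi(x-j+t).
\]
Then $K(x,x')=k(x-x')$ with $k=\phi*\phi$. We have $k(0)=1$, $k'(0)=0$ and $k''(0)<0$. Also $0\le k<1$ away from $0$, and $k$ vanishes outside $(-1,1)$.

Let $X$ have at most $s$ points at mutual Euclidean distance at least $4$. Then $\Upsilon=\mathrm{Id}$, and each $x$ interacts through $K$ with at most one $x_j$. So $X$ is admissible with absolute constants, taking $g_\sigma=\sum_j\sigma_j\psi(x_j)$. The features and their first three derivatives are uniformly bounded. Hence Assumption \ref{ass:feat} holds with $\Omega_0=\Omega$, $L\lesssim1$ and $H\asymp\log R$.

For $0\le i<R$, only the term $j=4i$ (if $t\le\frac12$) or $j=4i+1$ (otherwise) contributes at $x=4i$. Therefore
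\begin{equation}\label{eq:walsh}
\varphi_\omega(4i)=A(\omega)(-1)^{v'\cdot i},
\end{equation}
where $A(\omega)$ is real and does not depend on $i$, and $v'\in\FF_2^p$ consists of the top $p$ digits of $v$.

\paragraph{Proof of (a).}
We use a variant of the Dirac comb argument of \cite{CRT}. Let $U\subset\FF_2^p$ be a subspace of dimension $l$, and put $\mu_h:=\sum_{i\in U+h}\delta_{4i}$ for $h\in\FF_2^p$. By \eqref{eq:walsh},
\[
f_{\mu_h}(\omega)=sA(\omega)(-1)^{v'\cdot h}\one_{U^\perp}(v').
\]
The number $Y$ of samples with $v'\in U^\perp$ is binomial with parameters $m$ and $1/s$. If $Y<p-l$, some $h\notin U$ is orthogonal to all these vectors $v'$. Then $\mu_h\ne\mu_0$ has the same measurements and the same mass as $\mu_0$.

Exact recovery of $\mu_0$ with probability at least $1-\rho$ therefore forces
\[
\rho\ge\PP(Y=0)\ge e^{-2m/s},\qquad \tfrac12\le\PP(Y\ge p-l)\le\frac m{s(p-l)} .
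\]
As $p-l\ge p/2$, this proves (a).

\paragraph{Proof of (b).}
We use \cite[Theorem 3.1]{BLLMR}. Suppose that $\min(l,p-l)\ge12\log_2p$, and keep each row of the $2^p\times2^p$ Walsh matrix independently with probability $cs\,l(p-l)/2^p$. Then, with probability tending to $1$ as $p\to\infty$, the kept rows annihilate a nonzero $s$-sparse vector.

Assume that $m\le\frac c2s\,l(p-l)$. With probability tending to $1$, at least $m$ rows are kept. Given their sizes, the kept set and the set of sampled vectors $v'$ are both uniform. So they can be coupled in such a way that the first contains the second with probability tending to $1$. By \eqref{eq:walsh}, $\Phi$ then annihilates a nonzero measure with admissible support, and this measure is not recovered. For large $p$, uniform recovery thus requires $m\gtrsim s\log s\,\log R$. Together with (a), this proves (b).\qed

\end{document}
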